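\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large On Urbanik's Problem for Decomposability Semigroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
The decomposability semigroup of a distribution $\mu$ on $\bR^d$ consists of the matrices $A$ for which the image $A\mu$ is a convolution factor of $\mu$. For full $\mu$ it is a compact semigroup containing $0$ and $I$, and Urbanik's problem is to decide which such semigroups occur. We show that on the real line all of them do. In arbitrary dimension we solve the problem for countable irreducible semigroups whose only idempotents are $0$ and $I$. Such a semigroup occurs if and only if its non-units are strict contractions for a common Euclidean norm. No moment assumption is needed for the necessity. The distributions we construct are infinitely divisible, but the complementary factors have signed L\'evy measures, and an example shows that positive L\'evy measures would not suffice. Finally, we give compact semigroups that are topologically isomorphic, although only some of them are decomposability semigroups.

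\section{Introduction}
For a distribution $\mu$ on $\bR^d$, Urbanik \cite{U72} introduced the \emph{decomposability semigroup}
\begin{equation}\label{def}
D(\mu)=\{A\in\bR^{d\times d}:\ \mu=A\mu\ast\rho\text{ for some distribution }\rho\}.
\end{equation}
We call $\rho$ a \emph{cofactor} of $A$. Several classes of limit distributions are described in terms of $D(\mu)$. For instance, $\mu$ is selfdecomposable if and only if $D(\mu)$ contains $tI$ for all $t\in[0,1]$; see \cite{JM} for the general theory. If $\mu$ is full, i.e. not concentrated on an affine hyperplane, then $D(\mu)$ is a compact semigroup containing $0$ and $I$.

The inverse problem, to describe the semigroups which arise in this way, goes back to Urbanik \cite{U76}. On the real line, various examples and classes of semigroups have been realised in \cite{U76,Il,N78,N81}, but we are not aware of a complete answer. For $d\ge2$ there are two known kinds of obstruction. If $P\in D(\mu)$ is an idempotent, then $I-P\in D(\mu)$ and $\mu$ is the product of the two corresponding marginals, see \cite{U72,JM}. Moreover, not every compact group is the symmetry group of a distribution. The groups that are have been characterised through their orbits by Meerschaert and Veeh \cite{MV}, following Billingsley \cite{Bi}. We do not know of an earlier criterion for a general class of semigroups in dimension $d\ge 2$.

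The obvious way to produce elements of $D(\mu)$ is to take $\mu$ infinitely divisible with a L\'evy measure $\nu$ satisfying $\nu\ge A\nu$. We shall see that this is too restrictive. We use instead signed L\'evy measures, as does Berger \cite{Be}. He writes a distribution with a point mass and a density as the exponential of a signed L\'evy measure, working in a Wiener algebra, and obtains further distributions by convolution with a Gaussian. Distributions with a signed L\'evy measure are called quasi-infinitely divisible; see \cite{LPS,BKL}, and \cite{LS} for their appearance in connection with decomposable distributions. Our cofactors consist of a Gaussian and the exponential of the signed measure $\nu-A\nu$. Their positivity is proved by estimating the exponential series.

The goal of this paper is to settle Urbanik's problem on the real line, and in all dimensions for a class that includes the countable irreducible semigroups without idempotents other than $0$ and $I$. On the line, compactness turns out to be the only condition (Theorem \ref{line}). In higher dimensions there is a further obstruction, which is geometric and not algebraic: the non-units have to contract a common ellipsoid. For the class just mentioned it is the only one (Theorem \ref{main}). We do not solve the problem for all semigroups when $d\ge2$; the remaining cases are listed in Remark \ref{open}.

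Section 2 contains the notation and two lemmas on compact semigroups. In Section 3 we prove the positivity of the cofactors. This is used in Section 4 to construct distributions with a prescribed semigroup. In Section 5 we derive the necessary conditions, and in Section 6 we combine both directions.

\section{Notation and Preliminaries}
We write $|x|$ for the Euclidean norm, $\|A\|$ for the corresponding operator norm, and $\prec$, $\preceq$ for the usual order of symmetric matrices. The image of a finite measure $\nu$ under $A$ is $A\nu$, and $\hat\nu(z)=\int e^{i\ip zx}\nu(dx)$. Densities are identified with the measures they define. Constants $C$ may change from line to line. Translating $\mu$ does not change $D(\mu)$, and $D(B\mu)=BD(\mu)B^{-1}$ for invertible $B$. A distribution is \emph{quasi-infinitely divisible} if its characteristic function has a L\'evy--Khintchine representation with a difference of two L\'evy measures, which is called its quasi-L\'evy measure. This representation is unique, see \cite[Theorem 2.2]{BKL}.

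Throughout, $S$ denotes a compact multiplicative semigroup of $d\times d$ matrices containing $0$ and $I$. We call $S$ an \emph{Urbanik semigroup} if $S=D(\mu)$ for some full $\mu$.

\begin{definition}\mbox{}\\
{\it a)} $K=K(S)$ is the compact group of \emph{units}, i.e. of those elements that have an inverse in $S$, and $N=N(S):=S\setminus K$. Observe that $SN\cup NS\subset N$.\\
{\it b)} $S$ is \emph{irreducible} if its elements have no common invariant subspace apart from $\{0\}$ and $\bR^d$. The same then holds for the transposed matrices.\\
{\it c)} $S$ is \emph{orbit-closed} if for every matrix $B\notin S$ there is $x\in\bR^d$ with $Bx\notin Sx$.\\
{\it d)} The \emph{ellipsoid norm} $r(\cA)\ge0$ of a bounded set $\cA$ of matrices is given by
\[
r(\cA)^2=\inf\{\theta>0:\ \text{there is }\Sigma\succ0\text{ with }A\Sigma A^T\preceq\theta\Sigma\text{ for all }A\in\cA\}.
\]
Equivalently, $r(\cA)$ is the infimum of $\sup_{A\in\cA}\|BAB^{-1}\|$ over all invertible $B$.
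\end{definition}

Condition {\it c)} is the analogue for semigroups of the condition in \cite{MV}. The following facts are standard, and we include the short proof.

\begin{lemma}\label{nil}
Assume that $0$ and $I$ are the only idempotents of $S$. Then $A^k\to0$ for every $A\in N$. If $N$ is closed, there are a norm $|\cdot|_*$ on $\bR^d$ and $c\in(0,1)$ such that $|Ax|_*\le c|x|_*$ for all $A\in N$ and $x\in\bR^d$.
\end{lemma}
\begin{proof}
The closure of $\{A^k:k\ge1\}$ is a compact semigroup and hence contains an idempotent. If $A^{k_j}\to I$, then a limit point of $A^{k_j-1}$ is an inverse of $A$ in $S$. So for $A\in N$ the idempotent is $0$, and $A^k\to0$ because $S$ is bounded.

Let $N$ be closed. The sets $N^n$ of $n$-fold products are compact and decreasing, and by compactness their intersection $Z$ satisfies $Z\subset NZ$. Every $B\in Z$ can therefore be written as $B=P_kB_k$ for all $k$, where $P_k=A_1\cdots A_k$, $A_j\in N$ and $B_k\in Z$. Let $P_{k_j}\to P$. Since $P_{k_{j+1}}\in P_{k_j}N$, we get $P=PQ$ for some $Q\in N$. Hence $P=PQ^k\to0$, and $B=0$.

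Thus $Z=\{0\}$, and there is $n$ such that all elements of $N^n$ have norm at most $1/2$. Put $c=2^{-1/n}$ and $|x|_*=\sup\{c^{-k}|Bx|:k\ge0,\ B\in N^k\}$, where $N^0=\{I\}$.
\end{proof}

\begin{lemma}\label{thin}
Assume that $S$ has one-dimensional Hausdorff measure zero. Then $S$ is orbit-closed. If $0$ and $I$ are its only idempotents, then $N$ is closed.
\end{lemma}
\begin{proof}
Let $\delta=\dist(B,S)>0$. Cover $S$ by balls with centres $A_j\in S$ and radii $r_j$, where $\sum r_j<\varepsilon$. If $|x|\le1$ and $Bx\in Sx$, then $|(B-A_j)x|\le r_j$ for some $j$. As $\|B-A_j\|\ge\delta$, this inequality confines $x$ to a slab of width $2r_j/\delta$. For small $\varepsilon$ these slabs do not cover the unit ball.

If $N$ is not closed, then multiplication by a unit gives $A_n\in N$ with $A_n\to I$. The numbers $\|A_n^k\|$, $k\ge0$, start at $1$ and tend to $0$, in steps of size at most $C\|A_n-I\|$. Hence the compact set $\{\|A\|:A\in S\}$ contains $[0,1]$. This is impossible for a Lipschitz image of $S$.
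\end{proof}

\section{Quasi-infinitely divisible cofactors}
The next theorem is the main tool of the construction. Condition (i) is the usual device for summing convolution series of subexponential densities, compare \cite{CNW}. We do not assume that $\nu\ge A\nu$, and $A\nu$ is allowed to be singular.

\begin{theorem}\label{cof}
Let $c\in(0,1)$ and let $\cA$ be a set of matrices with $\|A\|\le c$ for all $A\in\cA$. Let $\phi:\bR^d\to\bR$ be a Lipschitz function such that $f=e^{-\phi}$ is integrable, and assume:
\begin{enumerate}
\item[(i)] $f\ast f\le Cf$;
\item[(ii)] there is an integrable $h$ with $f(y)\le h(y)f(Ay)$ for all $y\in\bR^d$, $A\in\cA$.
\end{enumerate}
Put $\nu(dx)=f(x)\,dx$ and define the infinitely divisible distribution $\mu_\varepsilon$ by
\[
\hat\mu_\varepsilon(z)=\exp\left(-\frac{|z|^2}2+\varepsilon\int_{\bR^d}(e^{i\ip zx}-1)\,\nu(dx)\right).
\]
Then the following holds for all sufficiently small $\varepsilon>0$.\\
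{\it a)} $\cA\subset D(\mu_\varepsilon)$. The cofactor of $A\in\cA$ is quasi-infinitely divisible, and its quasi-L\'evy measure is $\varepsilon(\nu-A\nu)$, restricted to $\bR^d\setminus\{0\}$.\\
{\it b)} Every $B\in D(\mu_\varepsilon)$ satisfies $\sup_y\,(\phi(By)-\phi(y))<\infty$.
\end{theorem}
\begin{proof}
All constants in {\it a)} are independent of $A$ and $\varepsilon$. Let $L$ be a Lipschitz constant of $\phi$. For $\|A\|\le c$ let $g_A$ be the centred normal density with covariance matrix $I-AA^T$. This matrix lies between $(1-c^2)I$ and $I$, so that
\[
C^{-1}e^{-C|u|^2}\le g_A(u)\le Ce^{-|u|^2/2}.
\]
Since $e^{-L|u|}f(x)\le f(x-u)\le e^{L|u|}f(x)$, there is $a>0$ such that
\begin{equation}\label{smooth}
af\le g_A\ast f\le Cf .
\end{equation}

{\it a)} Let $A\in\cA$. By (ii) and the Lipschitz property,
\[
(g_A\ast A\nu)(x)=\int g_A(x-Ay)f(y)\,dy\le f(x)\int g_A(x-Ay)e^{L|x-Ay|}h(y)\,dy .
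\]
We have $g_A(u)e^{L|u|}\le Ce^{-|u|}$ and $|x-Ay|\ge(|x|-|y|)^+$. Hence
\begin{equation}\label{image}
g_A\ast A\nu\le\kappa f,\qquad\text{where }\kappa(x):=C\int e^{-(|x|-|y|)^+}h(y)\,dy .
\end{equation}
The function $\kappa$ is bounded and tends to $0$ as $|x|\to\infty$. From \eqref{smooth}, \eqref{image} and (i) we get
\[
f\ast A\nu\le a^{-1}f\ast g_A\ast A\nu\le Cf\ast f\le Cf .
\]
So there is $C_1$ such that both $g_A\ast(\nu+A\nu)$ and $f\ast(\nu+A\nu)$ are at most $C_1f$. By induction,
\begin{equation}\label{powers}
|g_A\ast(\nu-A\nu)^{\ast k}|\le C_1^kf,\qquad k\ge1 .
\end{equation}

The measures $\nu$ and $A\nu$ have the same total mass. Therefore the quotient $\hat\mu_\varepsilon(z)/\hat\mu_\varepsilon(A^Tz)$ is the Fourier transform of the integrable function
\[
\rho_A=g_A+\sum_{k\ge1}\frac{\varepsilon^k}{k!}\,g_A\ast(\nu-A\nu)^{\ast k},
\]
which has integral one. It remains to show that $\rho_A\ge0$.

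Choose $R$ such that $\kappa(x)\le a/2$ for $|x|\ge R$. For these $x$ we use \eqref{smooth} and \eqref{image} for the term $k=1$, and \eqref{powers} for $k\ge2$. This gives
\[
\rho_A(x)\ge\left(\frac{\varepsilon a}2-\big(e^{\varepsilon C_1}-1-\varepsilon C_1\big)\right)f(x).
\]
For $|x|\le R$, \eqref{powers} gives
\[
\rho_A(x)\ge C^{-1}e^{-CR^2}-(e^{\varepsilon C_1}-1)\max_{|y|\le R}f(y).
\]
Both bounds are positive for small $\varepsilon$.

{\it b)} The density of $\mu_\varepsilon$ is a constant multiple of $\sum_{k\ge0}\varepsilon^kg_0\ast\nu^{\ast k}/k!$. By \eqref{smooth}, (i) and $g_0\le Cf$, it lies between two positive multiples of $f$. Let $\mu_\varepsilon=B\mu_\varepsilon\ast\rho$, and choose $t$ with $\rho(\{|x|\le t\})\ge1/2$. Then for every $y$,
\[
\mu_\varepsilon(\{x:|x-By|\le\|B\|+t\})\ge\tfrac12\,\mu_\varepsilon(\{x:|x-y|\le1\}).
\]
As $\phi$ is Lipschitz, it follows that $f(By)/f(y)$ is bounded away from zero.
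\end{proof}

\begin{remark}
For $0\ne A\in\cA$ the cofactor is not infinitely divisible. Indeed, $\nu-A\nu$ has total mass zero and no atom at the origin. It is not the zero measure, since $\nu=A\nu$ would give $\nu=A^n\nu\to\nu(\bR^d)\delta_0$ weakly. Hence it has a non-trivial negative part.
\end{remark}

\section{Some new decomposability semigroups}
\subsection{Orbit-closed semigroups}
We now choose $\phi$ so that part {\it b)} of Theorem \ref{cof} excludes every matrix outside $S$.

\begin{theorem}\label{suff}
Let $S$ be orbit-closed with $r(N)<1$. Then $S=D(\mu)$ for an infinitely divisible distribution $\mu$ which has a smooth positive density and finite moments of all orders.
\end{theorem}
\begin{proof}
There are $c\in(0,1)$ and $\Sigma\succ0$ with $A\Sigma A^T\preceq c^2\Sigma$ for all $A\in N$. Since $U^{-1}NU=N$ for $U\in K$, this remains true if $\Sigma$ is replaced by the average of $U\Sigma U^T$ over $K$. After a change of coordinates we may thus assume that $K$ consists of orthogonal matrices and that $\|A\|\le c$ for $A\in N$.

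\emph{Step 1: Definition of $\phi$.} For $t\ge0$ let $\ell(t)=\log(e^2+t)$ and $\phi_0(t)=\ell(t)^3$. The function $\phi_0$ is increasing and concave, with $\phi_0'(t)=3\ell(t)^2/(e^2+t)$. For $n\ge1$ put
\[
\tau_n=\exp(4^n),\qquad\beta_n(t)=32^n\min(1,t/\tau_n),\qquad\omega=\sum_{n\ge1}\beta_n .
\]
As $\tau_{n+1}=\tau_n^4$, we have $\sum_n32^n/\tau_n<\infty$ and
\begin{equation}\label{tail}
\sup_{n\ge1}\ \sum_{k>n}\beta_k(n\tau_n)<\infty .
\end{equation}
For $\tau_{n-1}\le t\le\tau_n$ it follows that $\omega(t)\le2\cdot32^n+C$, while $\ell(t)\ge4^{n-1}$. Hence
\begin{equation}\label{omega}
\omega(t)\le C\ell(t)^{5/2},\qquad t\ge0 .
\end{equation}
Let $(u_n)$ be a sequence of unit vectors in which every element of a countable dense subset of the sphere occurs infinitely often. Put $x_n=n\tau_nu_n$ and $d_n(y)=\dist(y,Sx_n)$, and define
\[
\phi(y)=\phi_0(|y|)+\sum_{n\ge1}\beta_n(d_n(y)),\qquad f=e^{-\phi}.
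\]
Each $d_n$ is $1$-Lipschitz, and $d_n(y)\le|y|$ because $0\in S$. So $\phi$ is Lipschitz, and $f$ decays faster than any power of $|y|$. Since $ASx_n\subset Sx_n$ and $\|A\|\le1$, we have
\begin{equation}\label{mono}
d_n(Ay)\le d_n(y),\qquad A\in S .
\end{equation}
In particular $\phi$ is invariant under the group $K$.

\emph{Step 2: Conditions (i) and (ii) hold with $\cA=N$.} Let $|u|\le|y-u|$. The concavity of $\phi_0$ and the subadditivity of the $\beta_n$ give
\[
\phi(y)-\phi(y-u)\le|u|\phi_0'(|u|)+\omega(|u|)\le C\ell(|u|)^{5/2},
\]
where we used \eqref{omega}. Therefore
\[
(f\ast f)(y)\le2\int_{|u|\le|y-u|}f(u)f(y-u)\,du\le2f(y)\int e^{-\ell(|u|)^3+C\ell(|u|)^{5/2}}du,
\]
which is (i). For $A\in N$, \eqref{mono} and concavity give
\[
\phi(y)-\phi(Ay)\ge\phi_0(|y|)-\phi_0(c|y|)\ge(1-c)|y|\phi_0'(|y|).
\]
The right-hand side behaves like $3(1-c)\log^2|y|$ at infinity, which proves (ii).

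Let $\mu=\mu_\varepsilon$ be as in Theorem \ref{cof}. Then $N\subset D(\mu)$. Also $K\subset D(\mu)$, since $\mu$ is invariant under $K$. The statements on the density and the moments are clear.

\emph{Step 3: $D(\mu)\subset S$.} Let $B\notin S$. The function $u\mapsto\dist(Bu,Su)$ is continuous, positively homogeneous and not identically zero. So it is positive at some $u$ which equals $u_n$ for infinitely many $n$. In particular $b:=\min(1,|Bu|)>0$. For all large $n$ with $u_n=u$ we have $d_n(Bx_n)\ge\tau_n$, while $d_n(x_n)=0$. With \eqref{tail} we obtain
\[
\phi(Bx_n)\ge\phi_0(b|x_n|)+32^n,\qquad\phi(x_n)\le\phi_0(|x_n|)+\frac{32^n}{31}+C .
\]
Furthermore $\phi_0(t)-\phi_0(bt)\le t\phi_0'(bt)\le3\ell(t)^2/b$ and $\ell(|x_n|)^2\le C16^n$. Hence $\phi(Bx_n)-\phi(x_n)\to\infty$ along these $n$. By Theorem \ref{cof} {\it b)}, $B\notin D(\mu)$.
\end{proof}

The following example shows that the theorem cannot be obtained with infinitely divisible cofactors.

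\begin{example}
Let $d=2$ and let $\Theta$ be a countable compact set of lines through the origin that has at least two accumulation points. For $l\in\Theta$ let $A_l$ be one half of the orthogonal projection onto $l$. Let $S$ consist of $0$, $I$ and all products of the $A_l$. Then $S$ is countable and compact, and it is an Urbanik semigroup by Lemma \ref{thin} and Theorem \ref{suff}.

Suppose that $S=D(\mu)$, where $\mu$ and the cofactors of all $A_l$ are infinitely divisible. The L\'evy measure $\nu$ of $\mu$ is not zero, since the semigroup of a Gaussian is uncountable. It satisfies $\nu\ge A_l\nu$ outside the origin. The kernels of two different $A_l$ meet only in $0$. So there are an accumulation point $l$ of $\Theta$ and $\delta>0$ with $\nu(\{|A_lx|>\delta\})>0$. Take distinct $l_n\in\Theta$ with $l_n\to l$. Then
\[
\nu(\{|x|>\delta\})\ge\sum_n\nu(l_n\cap\{|x|>\delta\})\ge\sum_n\nu(\{|A_{l_n}x|>\delta\}).
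\]
By Fatou's lemma the last terms do not tend to zero. So the sum is infinite, which is impossible for a L\'evy measure.
\end{example}

\subsection{The real line}
For $d=1$ every $S$ is orbit-closed, and Theorem \ref{suff} leaves only one family of semigroups to be treated by hand.

\begin{theorem}\label{line}
A set $S\subset\bR$ is the decomposability semigroup of a non-degenerate distribution on $\bR$ if and only if it is a compact multiplicative subsemigroup of $[-1,1]$ containing $0$ and $1$. The distribution can be chosen infinitely divisible.
\end{theorem}
\begin{proof}
The necessity is due to Urbanik \cite{U72}. Conversely, we have $N=S\cap(-1,1)$. If $\sup_{s\in N}|s|<1$, then Theorem \ref{suff} applies.

Otherwise there are $s_n\in N$ with $s_n^2\to1$. Their powers are dense in $[0,1]$, so $[0,1]\subset S$. It follows that $S=[-a,1]$ for some $a\in[0,1]$. Let $\mu$ be the law of $X=E_1-aE_2$, where $E_1,E_2$ are independent standard exponential variables. The identity
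\[
\frac{1-isz}{1-iz}=s+\frac{1-s}{1-iz}
\]
shows that the law of $sE_1$ is a factor of the law of $E_1$ for $s\in[0,1]$. Hence $[0,1]\subset D(\mu)$. Since $-aX=a^2E_2-aE_1$, also $-a\in D(\mu)$, and so $[-a,1]\subset D(\mu)$.

Let $b>a$. Then $\bE e^{-X/b}<\infty$, and every factor of $\mu$ has this exponential moment as well. The law of $-bX$ does not, because $\bE e^X=\infty$. Hence $-b\notin D(\mu)$.
\end{proof}

\section{Geometric properties of decomposability semigroups}
If $\mu$ has a covariance matrix $\Sigma$, then $A\Sigma A^T\preceq\Sigma$ for all $A\in D(\mu)$. In this section we remove the moment assumption and study the case of equality. We start with the usual alternative for linear matrix inequalities.

\begin{lemma}\label{dual}
Let $\cA$ be a compact set of matrices containing $0$, and let $0<\theta\le r(\cA)^2$. Then there are $A_1,\dots,A_m\in\cA$ and non-zero vectors $z_1,\dots,z_m$ such that the vectors $w_j=A_j^Tz_j$ satisfy
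\begin{equation}\label{cert}
\sum_{j=1}^mw_jw_j^T=\theta\sum_{j=1}^mz_jz_j^T .
\end{equation}
\end{lemma}
\begin{proof}
Consider the compact set $\{\theta zz^T-A^Tzz^TA:|z|=1,\ A\in\cA\}$. If its convex hull contains $0$, we get \eqref{cert} by absorbing the weights into the vectors. Otherwise, separation gives a symmetric $\Sigma$ with $A\Sigma A^T\prec\theta\Sigma$ for all $A\in\cA$. Taking $A=0$ shows that $\Sigma\succ0$. By compactness $r(\cA)^2<\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{trunc}
Let $\tilde X$ be the difference of two independent random vectors with law $\mu$, let $|\cdot|_*$ be a norm, and put
\[
V_z(t)=\bE\big[\ip z{\tilde X}^2\,\one_{\{|\tilde X|_*\le t\}}\big].
\]
Let $0<c\le1$ and $0<q<1/c$. If $A\in D(\mu)$ satisfies $|Ax|_*\le c|x|_*$ for all $x$, then
\[
V_z(t)\ge p(t)V_{A^Tz}(qt),\qquad\text{where }p(t):=1-2\,\bP\big(|\tilde X|_*>(1-cq)t/2\big).
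\]
\end{lemma}
\begin{proof}
We may write $\tilde X=A\tilde X'+Y$, where $\tilde X'$ has the same law as $\tilde X$ and is independent of $Y$. On the event $\{|\tilde X'|_*\le qt,\ |Y|_*\le(1-cq)t\}$ we have $|\tilde X|_*\le t$. Integrate $(\ip{A^Tz}{\tilde X'}+\ip zY)^2$ over this event. The mixed term vanishes because $\tilde X'$ is symmetric, so
\[
V_z(t)\ge\bP(|Y|_*\le(1-cq)t)\,V_{A^Tz}(qt).
\]
The claim follows from $|Y|_*\le|\tilde X|_*+|\tilde X'|_*$.
\end{proof}

\begin{theorem}\label{nec1}
Every full distribution $\mu$ on $\bR^d$ satisfies $r(D(\mu))=1$.
\end{theorem}
\begin{proof}
Since $I\in D(\mu)$, we have $\theta:=r(D(\mu))^2\ge1$. Suppose that $\theta>1$, and take $A_j,z_j,w_j$ from Lemma \ref{dual}. Choose $q<1$ with $\theta q^3>1$. We apply Lemma \ref{trunc} with $c=1$ and the norm $|x|_*=\max_{A\in D(\mu)}|Ax|$. By \eqref{cert}, the function $V=\sum_jV_{z_j}$ satisfies
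\[
V(t)\ge\theta p(t)V(qt)\ge q^{-3}V(qt)
\]
for all large $t$. As $\mu$ is full, $V(t)>0$ for large $t$. So $V$ grows at least like $t^3$, which contradicts $V(t)\le Ct^2$.
\end{proof}

For the case of equality we use two classical results, see \cite{Lu}. By Marcinkiewicz's theorem, a characteristic function on $\bR$ which is the exponential of a polynomial belongs to a normal distribution. By Cram\'er's theorem, the factors of a normal distribution are normal. In both statements degenerate distributions count as normal.

\begin{theorem}\label{nec2}
Let $\mu$ be full and $S=D(\mu)$. Assume that $S$ is irreducible, that $0$ and $I$ are its only idempotents, and that $N$ is closed. Then $r(N)<1$.
\end{theorem}
\begin{proof}
Suppose that $r(N)\ge1$. By Lemma \ref{dual} there are $A_j\in N$, $z_j\ne0$ and $w_j=A_j^Tz_j$ which satisfy \eqref{cert} with $\theta=1$. Let $|\cdot|_*$ and $c<1$ be as in Lemma \ref{nil}. We show that $\mu$ has an independent Gaussian coordinate, which will be a contradiction.

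\emph{Step 1: $\mu$ has finite variance.} Fix $q\in(1,1/c)$ and let $V=\sum_jV_{z_j}$. Lemma \ref{trunc} and \eqref{cert} give
\begin{equation}\label{slow}
V(t)\ge p(t)V(qt).
\end{equation}
Since $p(t)\to1$, we have $V(qt)\le qV(t)$ for large $t$, so $V(t)=O(t)$.

The vectors $B^Tz_j$ with $B\in N$ and $j\le m$ span a subspace which is invariant under the transposes of the elements of $S$. It is not zero, as it contains the $w_j$. Hence finitely many of these vectors span $\bR^d$. By Lemma \ref{trunc} each of them satisfies $V_{B^Tz_j}(t)\le2V(t)$ for large $t$. Therefore, for large $t$,
\begin{equation}\label{comp}
\bE\big[|\tilde X|_*^2\,\one_{\{|\tilde X|_*\le t\}}\big]\le CV(t).
\end{equation}
It follows that $\bP(t<|\tilde X|_*\le2t)=O(1/t)$. Summing over dyadic intervals gives $1-p(t)=O(1/t)$. So $\prod_{n\ge0}p(q^nt)>0$ for large $t$, and \eqref{slow} shows that $V$ is bounded. By \eqref{comp}, $\tilde X$ has finite variance, and hence so has $\mu$.

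After an affine change of coordinates, a random vector $X$ with law $\mu$ has mean $0$ and covariance matrix $I$. Then $\|A\|\le1$ for all $A\in S$. Let $Y_j$ be independent of $X$ and such that $A_jX+Y_j$ has law $\mu$. Then $Y_j$ is centred, and $|z_j|^2=|w_j|^2+\bE\ip{z_j}{Y_j}^2$. Taking traces in \eqref{cert}, we conclude that
\begin{equation}\label{deg}
\ip{z_j}{Y_j}=0\quad\text{almost surely},\qquad j=1,\dots,m .
\end{equation}

\emph{Step 2: A differential equation for $\hat\mu$.} By \eqref{cert} there is an orthogonal $m\times m$ matrix $(O_{jk})$ with $w_j=\sum_kO_{jk}z_k$. Consider the smooth functions $F=(F_1,\dots,F_m):\bR^d\to\bC^m$ that are bounded together with each of their derivatives. For such $F$ define
\[
(TF)_k(x)=\sum_jO_{jk}\,\bE F_j(A_jx+Y_j),\qquad\Lambda(F)=\sum_j\bE\big[\ip{z_j}XF_j(X)\big].
\]
By \eqref{deg}, the $j$-th term of $\Lambda(F)$ equals $\bE[\ip{w_j}XF_j(A_jX+Y_j)]$. Hence
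\begin{equation}\label{inv}
\Lambda(TF)=\Lambda(F).
\end{equation}

Let $\nabla^sF$ denote the tensor of all derivatives of order $s\ge0$, with the Hilbert--Schmidt norm. The derivative of order $s$ of $x\mapsto\bE F_j(A_jx+Y_j)$ is $(A_j^T)^{\otimes s}\,\bE\nabla^sF_j(A_jx+Y_j)$. This has three consequences.
\begin{enumerate}
\item[(1)] If $\bE\nabla^sF(X)=0$, then $\bE\nabla^s(TF)(X)=0$.
\item[(2)] $\bE|\nabla^s(TF)(X)|^2\le\bE|\nabla^sF(X)|^2$. This follows from Jensen's inequality, $\|A_j\|\le1$ and the orthogonality of $(O_{jk})$.
\item[(3)] $\sup_x|\nabla^s(T^nF)(x)|\le C_{s,F}\,(mc^s)^n$. Indeed, each component of $T^nF$ is a sum of $m^n$ terms of the form $\gamma\,\bE F_j(Bx+Y)$. Here $|\gamma|\le1$, and $B$ is a product of $n$ elements of $N$, so that $\|B\|\le Cc^n$.
\end{enumerate}

Fix $M$ with $mc^M<1$, and suppose that $\bE\nabla^sF(X)=0$ for all $s<M$. We claim that $\nabla^s(T^nF)\to0$ locally uniformly for $s=M,M-1,\dots,0$. For $s=M$ this is (3). If it holds for $s+1$, then $H_n=\nabla^s(T^nF)$ satisfies $H_n-H_n(0)\to0$ locally uniformly. By (1) and (2), $H_n$ has mean zero and is bounded in $L^2(\mu)$. So for every ball $W$,
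\[
\limsup_{n\to\infty}|H_n(0)|\,\mu(W)\le\limsup_{n\to\infty}\left|\int_{\bR^d\setminus W}H_n\,d\mu\right|\le C\mu(\bR^d\setminus W)^{1/2}.
\]
Letting $W$ increase to $\bR^d$ gives $H_n(0)\to0$, and the claim follows.

In particular $T^nF$ tends to $0$ locally uniformly and is bounded in $L^2(\mu)$. It therefore tends to $0$ weakly, and \eqref{inv} gives $\Lambda(F)=0$.

We have shown that $\Lambda$ vanishes on the common kernel of the finitely many functionals $F\mapsto\bE\,\partial^\alpha F_j(X)$, $|\alpha|<M$. So it is a linear combination of them. We apply this to $F(x)=(e^{i\ip\xi x},0,\dots,0)$ and put $z=z_1/|z_1|$. This yields a polynomial $P$ on $\bR^d$ such that the derivative of $\hat\mu$ in direction $z$ satisfies
\begin{equation}\label{ode}
\partial_z\hat\mu(\xi)=P(\xi)\hat\mu(\xi),\qquad\xi\in\bR^d .
\end{equation}

\emph{Step 3: $P$ has degree at most one.} By \eqref{ode}, $t\mapsto\hat\mu(tz)$ is the exponential of a polynomial. So $\ip zX$ is normal by Marcinkiewicz's theorem. For $B\in S$, the law of $\ip{B^Tz}X$ is a factor of the law of $\ip zX$, and hence normal by Cram\'er's theorem. The vectors $B^Tz$ span $\bR^d$ by irreducibility. Therefore $\bE e^{\delta|X|^2}<\infty$ for some $\delta>0$. It follows that for every $v\in\bR^d$ the function $t\mapsto\hat\mu(tv)$ is entire of order at most two.

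Again by \eqref{ode},
\[
\hat\mu(t(v+z))=\hat\mu(tv)\exp\left(t\int_0^1P(t(v+sz))\,ds\right)
\]
for real $t$, and hence for complex $t$. By Hadamard's factorisation theorem, the exponent is a polynomial in $t$ of degree at most two. So the homogeneous parts $P_k$ of $P$ satisfy $\int_0^1P_k(v+sz)\,ds=0$ for all $v$ and all $k\ge2$. The part of degree $k$ in $v$ of this integral is $P_k(v)$. Thus $P_k=0$ for $k\ge2$.

\emph{Step 4: Conclusion.} Evaluating \eqref{ode} and its gradient at $\xi=0$, we find $P(\xi)=-\ip z\xi$. Hence $\hat\mu(\xi+tz)=\hat\mu(\xi)e^{-t^2/2}$ for all $\xi\perp z$. This says that $\ip zX$ is standard normal and independent of the projection of $X$ onto $z^\perp$. Consequently $I-szz^T\in D(\mu)$ for $0<s<1$. These matrices have determinant $1-s$, so they are not units. They converge to $I$ as $s\to0$, which contradicts the closedness of $N$.
\end{proof}

\section{Countable semigroups}
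We can now prove the characterisation announced in the introduction.

\begin{theorem}\label{main}
Let $S$ be a compact semigroup of $d\times d$ matrices which contains $0$ and $I$ and no other idempotent. Assume that $S$ is countable or, more generally, of one-dimensional Hausdorff measure zero.\\
{\it a)} If $r(N)<1$, then $S$ is the decomposability semigroup of a full infinitely divisible distribution.\\
{\it b)} If $r(N)>1$, then $S$ is not contained in any Urbanik semigroup.\\
{\it c)} If $S$ is irreducible, then $S$ is an Urbanik semigroup if and only if there is a matrix $\Sigma\succ0$ such that
\[
A\Sigma A^T\prec\Sigma\qquad\text{for all non-units }A\in S .
\]
The same holds if the assumption on the size of $S$ is replaced by the weaker assumption that $S$ is orbit-closed and $N$ is closed.
\end{theorem}
\begin{proof}
By Lemma \ref{thin}, $S$ is orbit-closed and $N$ is closed. Part {\it a)} is Theorem \ref{suff}, and {\it b)} follows from Theorem \ref{nec1}. As $N$ is compact, the condition in {\it c)} is equivalent to $r(N)<1$. So {\it c)} follows from {\it a)} and Theorem \ref{nec2}.
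\end{proof}

For finitely generated semigroups the criterion is a finite system of linear matrix inequalities.

\begin{corollary}\label{fg}
Let $A_1,\dots,A_m$ be matrices without a common non-trivial invariant subspace, and assume that their products of length $n$ tend to $0$ uniformly as $n\to\infty$. Let $S$ consist of $0$, $I$ and all products of the $A_j$. Then $S$ is an Urbanik semigroup if and only if there is $\Sigma\succ0$ with $A_j\Sigma A_j^T\prec\Sigma$ for $j=1,\dots,m$.
\end{corollary}
\begin{proof}
The semigroup $S$ is countable, compact and irreducible. The powers of every element other than $I$ tend to $0$. So $K=\{I\}$, and there are no idempotents besides $0$ and $I$. The inequality $A\Sigma A^T\prec\Sigma$ is preserved under products, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
The following pair is familiar from the theory of the joint spectral radius, compare \cite{AS}. For $0<a<1$ let $S_a$ consist of $0$, $I$ and all products of
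\[
A_1=a\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad A_2=a\begin{pmatrix}0&1\\0&-1\end{pmatrix}.
\]
The two matrices have no common eigenvector. Every product of length $n$ is $a^n$ times a non-zero matrix which has entries in $\{0,\pm1\}$ and does not depend on $a$. In particular Corollary \ref{fg} applies, and all $S_a$ are isomorphic as topological semigroups.

If $a<1/\sqrt2$, then $\Sigma=I$ satisfies the inequalities. Conversely, suppose that some $\Sigma\succ0$ satisfies them. Test the inequality for $A_1$ on the vector $(1,1)^T$ and that for $A_2$ on $(1,-1)^T$. Adding the results gives $4a^2\operatorname{tr}\Sigma<2\operatorname{tr}\Sigma$. Hence
\[
S_a\text{ is an Urbanik semigroup}\quad\Longleftrightarrow\quad a<1/\sqrt2 .
\]
So already for $d=2$, Urbanik semigroups cannot be characterised by their algebraic and topological structure alone.
\end{example}

\begin{remark}\label{open}
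For $d\ge2$ our results do not give a criterion in the following cases: $S$ has further idempotents, $N$ is not closed, $S$ is not orbit-closed, or $S$ is reducible with $r(N)=1$. Theorem \ref{nec1} is a necessary condition in all of them. The assumption that $S$ is orbit-closed cannot simply be omitted from Theorem \ref{suff}. For example, $SO(2)\cup\{0\}$ is not an Urbanik semigroup, because $SO(2)$ is not the symmetry group of any distribution on $\bR^2$, see \cite{Bi,MV}.
\end{remark}

\end{document}
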